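\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\qedsymbol}{$\bigtriangleup$}

\title{On the equitable partition generated by a binary
$(2^m-3,\,2^{2^m-m-3},\,3)$ code: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov proved that every binary $(n=2^m-3,2^{n-m},3)$ code is one of
the four parts of an equitable partition of the $n$-cube with
parameters $((0,1,n-1,0)\,(1,0,n-1,0)\,(1,1,n-4,2)\,(0,0,n-1,1))$.
We give a short self-contained proof. Evaluating one positive
semidefinite quadratic form yields a linear identity for the
characteristic function of the code, and all sixteen parameters are
read from this identity. Neither distance distributions nor a
comparison with a shortened Hamming code is needed. The accompanying
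theorems on embedding in $1$-perfect and twofold $1$-perfect codes
follow from the same equations.
\end{abstract}

By $H^n$ we denote the $n$-cube. Its vertex set $V(H^n)$ consists of
the binary words of length $n$, and its edges join the words at Hamming
distance $d(\bar x,\bar y)=1$. Words are added modulo $2$, and
$\bar1=1\ldots1$. A \emph{ball} always has radius $1$, so it contains
$n+1$ vertices.

A set $C\subset V(H^n)$ is a \emph{distance-$3$ code}, or an
$(n,|C|,3)$ code, if the balls centered at its elements are pairwise
disjoint. It is \emph{$1$-perfect} if these balls also cover $V(H^n)$.

A partition of $V(H^n)$ into nonempty sets $C_1,\ldots,C_r$ is
\emph{equitable} with parameters $(S_{ij})$ if the number of neighbors
in $C_j$ equals $S_{ij}$ for all vertices of $C_i$.

Shortening a $1$-perfect code of length $2^m-1$ twice gives an
$(n=2^m-3,2^{n-m},3)$ code, which is optimal by a theorem of Best and
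Brouwer \cite{BB}. Etzion and Vardy \cite{EV} asked whether all codes
with these parameters arise in this way. The answer is negative for
every $m\ge4$ \cite{OP,KOP}. Nevertheless, Krotov
\cite[Theorem~1]{K1} showed that each such code generates an equitable
partition, with the same parameters as for a doubly-shortened
$1$-perfect code.

The proof in \cite{K1} starts from the uniqueness of the distance
distribution, quoted from \cite{BB}. It extends this uniqueness to the
mutual distance distributions of the four parts, finds the required
averages from a doubly-shortened $1$-perfect code, and passes from
averages to individual vertices by extremality, a parity argument, and
a count of triples. In \cite{K2}, which treats the triply-shortened
case, the last step is replaced by a general criterion of equitability,
while the other steps remain.

The proof below (Theorem~\ref{th:main}) needs none of these steps and
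quotes no result. Its tools are known. The eigenvalues of the operator
$Q$ in Lemma~\ref{l:Q} form the linear programming certificate that
Krotov and Potapov \cite[proof of Theorem~5(b)]{KP}, following
\cite{BB} and Delsarte \cite{D}, use to bound extended codes. Bounding
a code through the norm of its convolution with a function on a ball
appears, for example, in \cite{NS}. Concluding from a tight eigenvalue
bound that a vector lies in a kernel is the usual way to obtain
equitable partitions into two parts; see \cite{P}. What we add is the
observation that here the kernel equation is the pointwise identity
\eqref{eq:key}, whose right side is symmetric in the code and its
antipodal image, and that this identity alone gives the whole partition.

Sections~\ref{s:two} and~\ref{s:one} are not needed for
Theorem~\ref{th:main}. They recover its consequences
\cite[Theorems~2--4]{K1}.

\section{Notation and a basic inequality}

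Let $n=2^m-3$, $m\ge3$, and let $C_1$ be an $(n,2^{n-m},3)$ code. Thus
$$ n\equiv1\pmod 4,\qquad |C_1|=\frac{2^n}{n+3}. $$
As in \cite{K1}, put
\begin{align*}
C_2&=C_1+\bar1,\\
C_3&=\{\bar x\mid d(\bar x,C_1)=1\}\setminus C_2,\\
C_4&=V(H^n)\setminus(C_1\cup C_2\cup C_3).
\end{align*}
Let $f_i$ be the characteristic function of $C_i$. We work with real
functions on $V(H^n)$, identify numbers with constant functions, and
write $(f,g)=\sum_{\bar x}f(\bar x)g(\bar x)$. Define three linear
operators:
$$
(Tf)(\bar x)=\sum_{\bar y:\ d(\bar x,\bar y)\le1}f(\bar y),\qquad
(Rf)(\bar x)=f(\bar x+\bar1),\qquad
Q=T^2-2I-2R,
$$
where $I$ is the identity. All three are symmetric. We have $Rf_1=f_2$,
$T1=n+1$, and $Q1=(n+1)^2-4=(n-1)(n+3)$.

\begin{lemma}\label{l:Q}
Every function $g$ satisfies $(Qg,g)\ge0$, with equality only if $Qg=0$.
\end{lemma}

\begin{proof}
The functions $\chi_{\bar z}(\bar x)=(-1)^{x_1z_1+\ldots+x_nz_n}$,
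$\bar z\in V(H^n)$, form an orthogonal basis. If $\bar z$ has $k$ ones,
then $T\chi_{\bar z}=(n+1-2k)\chi_{\bar z}$ and
$R\chi_{\bar z}=(-1)^k\chi_{\bar z}$. So $\chi_{\bar z}$ is an
eigenfunction of $Q$ with the eigenvalue
$$ (n+1-2k)^2\quad\mbox{for odd $k$},\qquad
   (n+1-2k)^2-4\quad\mbox{for even $k$}. $$
For even $k$ we have $n+1-2k\equiv2\pmod4$. Hence all the eigenvalues
are nonnegative, and both claims follow by expanding $g$ in this basis.
\end{proof}

\section{The equitable partition}

\begin{theorem}[Krotov \cite{K1}]\label{th:main}
The sets $C_1,C_2,C_3,C_4$ form an equitable partition of $V(H^n)$,
and its parameters are
$$(S_{ij})_{i,j=1}^4=\begin{pmatrix}
0&1&n-1&0\\ 1&0&n-1&0\\ 1&1&n-4&2\\ 0&0&n-1&1
\end{pmatrix}.$$
\end{theorem}

\begin{proof}
The balls centered in $C_1$ are disjoint, so $Tf_1$ is the
characteristic function of their union $U$. Therefore
$$ (T^2f_1,f_1)=(Tf_1,Tf_1)=|U|=(n+1)|C_1|. $$
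Put $g=f_1-\frac1{n+3}$. Then $Qg=T^2f_1-2f_1-2f_2-(n-1)$. Since $g$
has sum zero, $(Qg,1)=(g,Q1)=0$, and hence
\begin{align*}
(Qg,g)=(Qg,f_1)&=(n+1)|C_1|-2|C_1|-2|C_1\cap C_2|-(n-1)|C_1|\\
               &=-2|C_1\cap C_2|.
\end{align*}
By Lemma~\ref{l:Q}, we get $C_1\cap C_2=\emptyset$ and $Qg=0$, that is,
\begin{equation}\label{eq:key}
T^2f_1=2f_1+2f_2+n-1.
\end{equation}

The code $C_2$ has the same parameters as $C_1$, and $C_2+\bar1=C_1$.
So \eqref{eq:key} also holds with $f_1$ and $f_2$ interchanged, which
does not change its right side. Thus $h=f_1-f_2$ satisfies
$(Th,Th)=(T^2h,h)=0$, and $Tf_1=Tf_2$. In particular, $C_2\subset U$.
It follows that $U$ is the disjoint union of $C_1$, $C_2$, and $C_3$,
and that $C_4$ is its complement. The parts are nonempty, because
$|C_3|=(n-1)|C_1|$ and $|C_4|=2|C_1|$.

Now \eqref{eq:key} and $f_1+f_2+f_3+f_4=1$ give
\begin{align}
Tf_1=Tf_2&=1-f_4=f_1+f_2+f_3, \label{eq:12}\\
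Tf_4&=T(1-Tf_1)=2-2f_1-2f_2=2f_3+2f_4, \label{eq:4}\\
Tf_3&=n+1-Tf_1-Tf_2-Tf_4 \nonumber\\
    &=(n-1)(f_1+f_2+f_4)+(n-3)f_3. \nonumber
\end{align}
The number of neighbors of $\bar x$ in $C_j$ is
$(Tf_j)(\bar x)-f_j(\bar x)$. By these formulas, it equals $S_{ij}$
whenever $\bar x\in C_i$.
\end{proof}

\begin{remark}
The optimality of $C_1$ was not used; it comes from the same
calculation. If $C$ is any nonempty distance-$3$ code of length $n$ with
characteristic function $f$, then for $\rho=|C|/2^n$ and $g=f-\rho$ we
obtain
$$ 0\le(Qg,g)=(n-1)|C|\bigl(1-(n+3)\rho\bigr)-2|C\cap(C+\bar1)|. $$
This gives the bound $|C|\le2^n/(n+3)$ of \cite{BB}.
\end{remark}

\section{Lengthening to twofold $1$-perfect codes}\label{s:two}

A multiset of vertices is a \emph{twofold $1$-perfect code} if every
ball contains exactly two of its elements, counted with multiplicity.
We write $Cab$ for the set obtained by appending the symbols $a,b$ to
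all words of $C$. A multiset $F$ in $V(H^{n+2})$ will be written as
$(F_{00},F_{01},F_{10},F_{11})$, where $F_{ab}(\bar x)$ is the
multiplicity of $\bar xab$. Every ball of $H^{n+2}$ contains exactly
$\lambda$ elements of $F$ if and only if
\begin{equation}\label{eq:F}
TF_{00}=TF_{11}=\lambda-F_{01}-F_{10},\qquad
TF_{01}=TF_{10}=\lambda-F_{00}-F_{11}.
\end{equation}
Summing \eqref{eq:F} over $V(H^n)$, we see that $F_{00}$ and $F_{11}$
have the same sum $s$, that $F_{01}$ and $F_{10}$ have the same sum $t$,
and that $(n+1)s+2t=(n+1)t+2s=\lambda2^n$. As $n>1$, it follows that
\begin{equation}\label{eq:sum}
(F_{ab},1)=\lambda|C_1|\qquad\mbox{for all $a,b$}.
\end{equation}

\begin{theorem}[\cite{K1}]\label{th:two}
Let $\bar e=0\ldots011$. Among the twofold $1$-perfect codes of length
$n+2$ that include $C_100$,
\begin{itemize}
\item[\rm a)] exactly one contains each word of $C_100$ twice and has
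its set of codewords ending in $01$ or $10$ closed under adding
$\bar e$, namely
$$B=(2f_1,\ f_4,\ f_4,\ 2f_2);$$
\item[\rm b)] exactly one has its whole set of codewords closed under
adding $\bar e$, namely
$$D=(f_1+f_2,\ f_4,\ f_4,\ f_1+f_2).$$
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence.} By \eqref{eq:12} and \eqref{eq:4}, both $B$ and $D$
satisfy \eqref{eq:F} with $\lambda=2$. The other properties are visible
from their definitions.

\emph{Uniqueness.} Let $F$ be a code as in a) or b). Two codewords that
differ by $\bar e$ lie in a common ball, so both have multiplicity $1$.
Hence $F_{01}=F_{10}$, and in case b) also $F_{00}=F_{11}$. From
$F_{00}\ge f_1$ we get $2F_{01}=2-TF_{00}\le1+f_4$. Since $F_{01}$ is
integer-valued, $F_{01}\le f_4$, and \eqref{eq:sum} forces
$F_{01}=f_4$. Then
$$F_{00}+F_{11}=2-Tf_4=2f_1+2f_2.$$
In case b), this means $F=D$. In case a), $F_{00}\ge2f_1$ and
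\eqref{eq:sum} give $F_{00}=2f_1$, so $F=B$.
\end{proof}

\section{Lengthening to $1$-perfect codes}\label{s:one}

A multiset is \emph{splittable} if it is the multiset union of two
distance-$3$ codes. For an ordinary set, this says that the graph
joining its elements at distance $1$ or $2$ is bipartite.

\begin{theorem}[\cite{K1}]\label{th:one}
The following conditions are equivalent:
\begin{itemize}
\item[\rm a)] some $1$-perfect code of length $n+2$ includes $C_100$;
\item[\rm b)] $C_4$ is splittable;
\item[\rm c)] $B$ is splittable;
\item[\rm d)] $D$ is splittable.
\end{itemize}
\end{theorem}

\begin{proof}
If $F$ is a code as in a), then $F_{00}=f_1$ by \eqref{eq:sum}, and
$F_{01}+F_{10}=1-Tf_1=f_4$ by \eqref{eq:F}. Since $F_{01}$ and $F_{10}$
are characteristic functions of distance-$3$ codes, b) holds. Each of
c) and d) also implies b), by restriction to the words ending in $01$.

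Conversely, let $f_4=u+v$, where $u$ and $v$ are characteristic
functions of distance-$3$ codes. The functions $Tu$, $Tv$, and
$1-f_1-f_2$ take only the values $0$ and $1$, so \eqref{eq:4} gives
$Tu=Tv=1-f_1-f_2$. Hence
$$ (f_1,u,v,f_2),\qquad (f_1,v,u,f_2),\qquad (f_2,v,u,f_1) $$
satisfy \eqref{eq:F} with $\lambda=1$ and are $1$-perfect codes. The
first includes $C_100$, its sum with the second is $B$, and its sum with
the third is $D$. So b) implies a), c), and d).
\end{proof}

\end{document}
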